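# The Dixmier-Moeglin Equivalence and a Darboux-Jouanolou Theorem for Normally Separated Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Dixmier-Moeglin equivalence is usually established for a quantum algebra, or for its semiclassical limit, by exhibiting a torus action with finitely many invariant prime ideals. We show that a sufficient supply of normal elements can replace this hypothesis. In particular, the equivalence holds in every noetherian connected graded algebra, generated in degree one over an arbitrary field, whose prime spectrum has normal separation. The main ingredient is a noncommutative version of the Darboux-Jouanolou theorem on invariant hypersurfaces. In a prime Goldie algebra of finite Gel'fand-Kirillov dimension whose quotient ring has trivial center, it bounds the number of independent elements that normalize a given finite dimensional generating subspace.

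## 0. Introduction

Throughout, $k$ is a field of arbitrary characteristic. Algebras are associative with $1$, and "noetherian" and "Goldie" are two-sided conditions. We write $\operatorname{Fract}A$ for the Goldie quotient ring of $A$ and $Z(A)$ for its center.

An element $a\in A$ is *normal* if $aA=Aa$. We have two goals. The first is to show that normal elements alone can force the Dixmier-Moeglin equivalence. The second, on which the first depends, is to bound the normal elements of an algebra whose quotient ring has trivial center.

**0.1. The Dixmier-Moeglin equivalence.** A prime ideal $P$ of a noetherian $k$-algebra $A$ is *rational* if the field $Z(\operatorname{Fract}A/P)$ is algebraic over $k$. It is *locally closed* if the intersection of the primes properly containing $P$ is larger than $P$. The algebra satisfies the *Dixmier-Moeglin equivalence* if its primitive, rational and locally closed primes coincide. When $A$ satisfies the Nullstellensatz,
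$$\text{locally closed}\implies\text{primitive}\implies\text{rational} \tag{0-1}$$
[10, Lemma II.7.15]. The problem is therefore to show that rational primes are locally closed. See [4] for a survey.

Goodearl and Letzter [16] proved this for algebras with a rational torus action having only finitely many invariant primes. Goodearl and Launois [14] verified the corresponding condition for many Poisson polynomial algebras. Bell, Wang and Yee [8] gave a criterion that needs no group but assumes a suitable stratification of the spectrum. Some hypothesis is necessary: Bell, Launois, León Sánchez and Moosa [5] constructed affine Poisson algebras, and noetherian algebras of GK-dimension four, in which the equivalence fails.

**0.2. Normal separation.** The spectrum of $A$ has *normal separation* if, for all primes $P\subsetneq P'$, the ideal $P'/P$ contains a nonzero normal element of $A/P$. A graded algebra has *graded normal separation* if the same holds for graded primes, with a homogeneous normal element. The graded condition implies the ungraded one [13, Section 5]. These properties have been established for many quantum algebras (e.g., [15], [19]).

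Their main use has been to prove catenarity. Goodearl and Lenagan [15] did this under homological hypotheses. Yekutieli and Zhang [20] removed those hypotheses for a class of algebras that includes the noetherian connected graded algebras with graded normal separation. We prove that the Dixmier-Moeglin equivalence holds for these graded algebras as well.

**0.3. Theorem.** *Let $A$ be a noetherian connected graded $k$-algebra. Assume either that $A$ is generated in degree $1$ and $\operatorname{spec}A$ has normal separation, or that $A$ has graded normal separation. Then $A$ satisfies the Dixmier-Moeglin equivalence. Moreover, every primitive factor ring of $A$ becomes simple when a single normal element is inverted.*

No finiteness condition on the spectrum is assumed, and the primes need not be completely prime. The theorem is proved in §4.3 as a case of Theorem 3.2, which also applies to ungraded algebras.

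**0.4. A noncommutative Darboux-Jouanolou problem.** Darboux and Jouanolou [17] showed that a polynomial vector field without a rational first integral has only finitely many invariant algebraic hypersurfaces. There are versions for rational maps, by Bell, Rogalski and Sierra [7] and by Cantat [11], and for Poisson brackets [5]. The Poisson version implies the Poisson analog of Theorem 0.3. The closest precedent for our work is the theorem of Bell, Moosa and Topaz [6], which unifies the cases of vector fields and rational maps.

All of these results concern operators on a commutative ring. They apply to a noncommutative algebra when it is built from such a ring, for instance as an Ore extension. The following theorem assumes no such presentation. If $V$ is a finite dimensional subspace generating $A$, we call a nonzero element $a\in A$ *$V$-normal* when $aV=Va$. We write $\operatorname{Aut}(A,V)$ for the algebraic group of automorphisms of $A$ that preserve $V$.

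**0.5. Theorem.** *Let $A$ be a prime Goldie algebra over an algebraically closed field $K$, generated by a finite dimensional subspace $V$, with $Z(\operatorname{Fract}A)=K$. If $a_1,\dots,a_m$ are $V$-normal and*
$$m>\operatorname{GKdim}A+\dim\operatorname{Aut}(A,V),$$
*then $a_1^{n_1}\cdots a_m^{n_m}$ is algebraic over $K$ for some nonzero $(n_1,\dots,n_m)\in\mathbb Z^m$.*

The automorphism induced by a normal element plays the role of Darboux's cofactor. The elements $a_i$ need not commute, and the algebra they generate may have nilpotent elements. The main step, in Section 2, is to modify them so that they generate a field of operators on a subspace of the simple $\operatorname{Fract}A$-module. Section 1 treats such fields. It adapts Jouanolou's use of logarithmic forms, a lemma of Ax and Rosenlicht, and the independence of eigenvectors as used in [6] and [7].

## 1. Fields of operators

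Let $K$ be an algebraically closed field.

**1.1. The setting.** Let $\mathcal Y$ be a $K$-algebra and $L=K(b_1,\dots,b_l)$ a subfield of $\mathcal Y$, with all $b_j\neq0$. Write $b^{\mathbf e}=b_1^{e_1}\cdots b_l^{e_l}$ for $\mathbf e\in\mathbb Z^l$. Let $\mathcal X\subseteq\mathcal Y$ be a subspace such that $b_j\mathcal Xb_j^{-1}=\mathcal X$ for all $j$, and let $\tau_j$ be the operator $x\mapsto b_jxb_j^{-1}$ on $\mathcal X$. We assume:

$(*)$ Every element of $L$ that commutes with all of $\mathcal X$ lies in $K$.

**1.2. Lemma.** *In the setting of §1.1, assume that $\operatorname{char}K=0$, that each $\tau_j$ is locally unipotent, and that the operators $\log\tau_j$ span a space of dimension at most $u$. If $l>u+\operatorname{tr.deg}_KL$, then $b^{\mathbf e}\in K$ for some $\mathbf e\ne0$.*

*Proof.* Make $\mathcal Y$ a module over $L\otimes_KL$ by $(f\otimes g)y=fyg$. Let $I$ be the kernel of the multiplication map $L\otimes_KL\to L$. The elements $b_j\otimes b_j^{-1}-1$ generate $I$, because the $f\in L$ for which $f\otimes1\equiv1\otimes f$ modulo these elements form a subfield containing $K$ and the $b_j$. Since $b_j\otimes b_j^{-1}$ acts on $\mathcal X$ as $\tau_j$, each $x\in\mathcal X$ is killed by a power of $I$. Thus $px$ is defined for all $p$ in the $I$-adic completion $\mathcal P$ of $L\otimes_KL$, and
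$$\mathfrak a=\{p\in\mathcal P\mid p\mathcal X=0\}$$
is an ideal of $\mathcal P$.

Identify $f\in L$ with $f\otimes1$, and put $f^*=1\otimes f$. Let $z_1,\dots,z_s$ be a transcendence basis for $L$ over $K$. Then $\mathcal P=L[[t_1,\dots,t_s]]$ with $t_i=z_i^*-z_i$, and $f^*$ is the Taylor series of $f$. That is, its constant term is $f$, and $\partial f^*/\partial t_i=(\partial f/\partial z_i)^*$. For $\gamma\in K^l$, set
$$F_\gamma=\sum_j\gamma_j\log(b_j^*/b_j)\in\mathcal P,\qquad \eta_\gamma=\sum_j\gamma_j\frac{db_j}{b_j}=\sum_i\eta_{\gamma,i}\,dz_i\in\Omega_{L/K}.$$
The differential of $F_\gamma$ with respect to the $t_i$ is
$$dF_\gamma=\sum_i\eta_{\gamma,i}^*\,dt_i. \tag{1-1}$$
Now $F_\gamma$ acts on $\mathcal X$ as $-\sum_j\gamma_j\log\tau_j$. Hence the $K$-subspace $\Theta=\{\gamma\mid F_\gamma\in\mathfrak a\}$ has dimension at least $l-u>s$.

We claim that $\eta_\gamma=0$ for some $\gamma\neq0$. Choose $\gamma^{(1)},\dots,\gamma^{(r)}\in\Theta$ whose forms are an $L$-basis for the $L$-span of $\{\eta_\gamma\mid\gamma\in\Theta\}$. Since $r\le s$, there exists $\gamma^{(0)}\in\Theta$ outside their $K$-span. Write $F_i$ and $\eta_i$ for the series and the form attached to $\gamma^{(i)}$. Then $\eta_0=\sum_{i=1}^rf_i\eta_i$ for some $f_i\in L$, and (1-1) gives
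$$dF_0=\sum_{i=1}^rf_i^*\,dF_i. \tag{1-2}$$

The series $F_1,\dots,F_r$ have zero constant terms and, by (1-1), linearly independent linear terms. They are therefore part of a system of formal coordinates for $\mathcal P$. By (1-2), the derivatives of $F_0$ with respect to the other coordinates vanish. As $\operatorname{char}K=0$, it follows that $F_0\in L[[F_1,\dots,F_r]]$, and so
$$f_i^*=\partial F_0/\partial F_i\in L[[F_1,\dots,F_r]].$$
The constant term of $f_i^*$ is $f_i$, whence $f_i^*-f_i\in\langle F_1,\dots,F_r\rangle\subseteq\mathfrak a$. This says that $f_i$ commutes with $\mathcal X$, so $f_i\in K$ by $(*)$. The vector $\gamma=\gamma^{(0)}-\sum_if_i\gamma^{(i)}$ proves the claim.

Write $\gamma=\sum_\nu\beta_\nu\mathbf e_\nu$, where the $\mathbf e_\nu\in\mathbb Z^l$ are nonzero and the $\beta_\nu\in K$ are linearly independent over $\mathbb Q$. Then $\sum_\nu\beta_\nu\,d(b^{\mathbf e_\nu})/b^{\mathbf e_\nu}=0$. A relation $\sum_\nu\beta_\nu\,dw_\nu/w_\nu=0$ in $\Omega_{L/K}$, with such $\beta_\nu$, forces every $w_\nu$ to be algebraic over $K$ ([18, Proposition 4]; see also [3]). Therefore $b^{\mathbf e_1}\in K$. ∎

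A commutative linear algebraic group is the direct product of a diagonalizable group and a unipotent group. We treat the two factors separately.

**1.3. Proposition.** *In the setting of §1.1, let $C=T\times U$ be a commutative linear algebraic group, with $T$ diagonalizable and $U$ unipotent. Assume that $C$ acts faithfully and rationally on $\mathcal X$, and that each $\tau_j$ is given by an element of $C$. If $l>\dim U+\operatorname{tr.deg}_KL$, then $b^{\mathbf e}\in K$ for some $\mathbf e\neq0$.*

*Proof.* There is a homomorphism $\theta=(\theta_T,\theta_U):\mathbb Z^l\to T\times U$ such that $b^{\mathbf e}xb^{-\mathbf e}=\theta(\mathbf e).x$ for $x\in\mathcal X$. Let $\psi$ be a weight of $T$ on $\mathcal X$. Its weight space contains a nonzero vector $x$ fixed by $U$, and then $b^{\mathbf e}x=\psi(\theta_T(\mathbf e))\,xb^{\mathbf e}$. A linear relation $\sum\lambda_{\mathbf e}b^{\mathbf e}=0$ thus yields
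$$x\sum\lambda_{\mathbf e}\,\psi(\theta_T(\mathbf e))\,b^{\mathbf e}=0.$$
The sum here lies in the field $L$, so it vanishes.

Consequently, the kernel of the map $K[\mathbb Z^l]\to L$ is stable under the diagonal operator with eigenvalues $\psi(\theta_T(\mathbf e))$, for each weight $\psi$. The weights separate the points of $T$, because the action is faithful. The kernel is therefore homogeneous for the grading of $K[\mathbb Z^l]$ by the group $\Delta=\theta_T(\mathbb Z^l)$, and $K[b_1^{\pm1},\dots,b_l^{\pm1}]$ inherits this grading.

Set $\Lambda=\ker\theta_T$ and $L_1=K(b^{\mathbf e}\mid\mathbf e\in\Lambda)$. Monomials whose degrees are independent in $\Delta$ are algebraically independent over $L_1$. Hence $\operatorname{tr.deg}L\ge\operatorname{rank}\Delta+\operatorname{tr.deg}L_1$, and so
$$\operatorname{rank}\Lambda=l-\operatorname{rank}\Delta>\dim U+\operatorname{tr.deg}L_1.$$

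If $\operatorname{char}K=0$, apply Lemma 1.2 to the monomials indexed by a basis of $\Lambda$. They act on $\mathcal X$ through $U$, so the logarithms of their actions come from $\operatorname{Lie}U$.

If $\operatorname{char}K=p>0$, then $U$ has finite exponent $p^n$. For any nonzero $\mathbf e\in\Lambda$, the element $b^{p^n\mathbf e}$ commutes with $\mathcal X$, and so lies in $K$. ∎

## 2. A finiteness theorem for normal elements

We now prove Theorem 0.5. The standard facts about algebraic groups that we use can be found in [9].

**2.1. Notation.** Until the end of §2.4, let $K$, $A$ and $V$ be as in Theorem 0.5. Set $Q=\operatorname{Fract}A$ and $V_n=K+V+\cdots+V^n$. The group $\operatorname{Aut}(A,V)$ is a closed subgroup of $GL(V)$, and it acts rationally on $A$. Its action extends to an action on $Q$ by automorphisms. Put
$$N=\{q\in Q^\times\mid qVq^{-1}=V\}.$$
Nonzero normal elements of a prime ring are regular, so $N$ contains all $V$-normal elements of $A$. Conjugation gives a homomorphism $\sigma:N\to\operatorname{Aut}(A,V)$ with kernel $K^\times$. For $h\in\operatorname{Aut}(A,V)$ and $q\in N$, we have $h(q)\in N$ and
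$$\sigma\bigl(h(q)q^{-1}\bigr)=h\,\sigma(q)\,h^{-1}\sigma(q)^{-1}=:[h,\sigma(q)]. \tag{2-1}$$

Write $Q=\operatorname{End}(M_D)$, where $M$ is a finite dimensional right vector space over a division algebra $D$. If a $D$-subspace of $M$ is stable under $A$, then regular elements of $A$ act bijectively on it, so it is stable under $Q$. Thus $0$ and $M$ are the only $A$-stable $D$-subspaces of $M$.

The first lemma allows us to detect scalars on a subspace of $M$. Its proof follows Martindale's construction of elements of the extended centroid.

**2.2. Lemma.** *Let $W$ be a nonzero $D$-subspace of $M$, and set $R=\{x\in A\mid xM\subseteq W\}$. If $f\in\operatorname{End}(W_D)$ commutes with $x|_W$ for all $x\in R$, then $f\in K$.*

*Proof.* The set $R$ is a right ideal of $A$. It is nonzero, since a nonzero element $xc^{-1}\in Q$ with image in $W$ (where $x,c\in A$) has $x\in R$. Hence $\{v\in M\mid Rv=0\}$ is a proper $A$-stable $D$-subspace of $M$, and so it is zero.

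We have $AW=M$. Define $\varphi:M\to M$ by
$$\varphi\Bigl(\sum_jy_jw_j\Bigr)=\sum_jy_jf(w_j)\qquad(y_j\in A,\ w_j\in W).$$
If $\sum y_jw_j=0$ and $x\in R$, then all $xy_j\in R$, and so
$$x\sum_jy_jf(w_j)=f\Bigl(\sum_jxy_jw_j\Bigr)=0.$$
By the previous paragraph, $\sum y_jf(w_j)=0$. Thus $\varphi$ is well defined. It is $D$-linear and commutes with $A$, so $\varphi\in Z(Q)=K$. Finally, $f=\varphi|_W$. ∎

Next we show that $V$-normal elements commute up to units of a finite dimensional algebra.

**2.3. Lemma.** *Let $a_1,\dots,a_m\in A$ be $V$-normal, and assume that the Zariski closure $G$ of the group generated by the $\sigma(a_i)$ is connected. Then $G$ has a closed connected normal subgroup $S$, with $G/S$ abelian, such that:*

(a) *$S\subseteq\sigma(N)$, and $\widetilde S=\sigma^{-1}(S)$ spans a finite dimensional subalgebra $E$ of $Q$.*

(b) *$\widetilde S$ is a closed subgroup of $E^\times$, and $\sigma:\widetilde S\to S$ is a morphism.*

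(c) *Each map $y_i:h\mapsto h(a_i)a_i^{-1}$ is a morphism $G\to\widetilde S$, and $G$ acts rationally on $E$.*

*Proof.* Set $X_i=\{[h,\sigma(a_i)]\mid h\in G\}$, an irreducible constructible subset of $G$ containing $1$. Choose a product $X=X_{i_1}\cdots X_{i_n}$ whose closure $S$ has maximal dimension. Then $SX_i\subseteq S$ for all $i$. So $S$ is a closed subsemigroup of $G$ containing the $X_i$, and hence it is a subgroup. Since $X$ contains a dense open subset of $S$, we have $S=XX$. In particular, $S$ is connected and is generated by the $X_i$.

The identity $g[h,\alpha]g^{-1}=[gh,\alpha][g,\alpha]^{-1}$ shows that $S$ is normal. The $\sigma(a_i)$ are central in $G/S$ and generate a dense subgroup, so $G/S$ is abelian.

(a) By (2-1), $X_i=\sigma(y_i(G))$. Choose $p$ with all $a_i\in V_p$. Then $y_i(G)$ lies in the finite dimensional space $V_pa_i^{-1}$. As $S=XX$ and $\ker\sigma=K^\times$, every element of $\widetilde S$ is a scalar multiple of a product of $2n$ elements from the sets $y_i(G)$. Hence the group $\widetilde S$ spans a finite dimensional algebra.

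(b) The map $E^\times\to\operatorname{Hom}_K(V,EVE)$ sending $q$ to $(v\mapsto qvq^{-1})$ is a morphism. The preimage of $\operatorname{End}_K(V)$ is closed and is mapped into $GL(V)$. The preimage of $S$ is $\widetilde S$.

(c) The $y_i$ are morphisms because $G$ acts rationally on $V_p$. The algebra $E$ is generated by the elements $y_i(h)$, and
$$g(y_i(h))=y_i(gh)\,y_i(g)^{-1}\qquad(g,h\in G).$$
Therefore $E$ is $G$-stable, and all orbit maps $G\to E$ are morphisms. ∎

**2.4. Proof of Theorem 0.5.** Set $d=\operatorname{GKdim}A$, which is finite by hypothesis. Write $a^{\mathbf n}=a_1^{n_1}\cdots a_m^{n_m}$. After replacing the $a_i$ by positive powers, we may assume that each $\sigma(a_i)$ generates a group with connected closure. Then the group $G$ of Lemma 2.3 is connected, and we keep the notation of that lemma. The $a_i$ normalize $\widetilde S$, and they commute modulo $\widetilde S$ because $G/S$ is abelian.

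*Step 1: Passing to a Borel subgroup.* Let $B$ be a Borel subgroup of $G$. Let $r$ be the dimension of its maximal tori, which is also the rank of its character group $X(B)$. Since $G/S$ is abelian, $G=SB$ and $[B,B]\subseteq S$. Choose $s_i\in\widetilde S$ such that the elements $a_i'=s_ia_i$ satisfy $\sigma(a_i')\in B$. Let $\Gamma$ be the subgroup of $N$ generated by the $a_i'$.

The group $\widetilde S_1=\sigma^{-1}([B,B])$ is a closed subgroup of $E^\times$. It is a central extension of the connected unipotent group $[B,B]$ by $K^\times$, so it is connected and nilpotent. Hence
$$\widetilde S_1=K^\times\times U_1,$$
where $U_1$ is its group of unipotent elements. The action of $B$ on $E$ preserves $\widetilde S_1$, $U_1$ and the projection $\lambda:\widetilde S_1\to K^\times$.

For $q\in\Gamma$ and $h\in B$, we have $h(q)q^{-1}\in\widetilde S_1$ by (2-1). Set $\chi_q(h)=\lambda(h(q)q^{-1})$. Then $\chi_q$ is a character of $B$, and $\chi_{qq'}=\chi_q\chi_{q'}$, because
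$$hh'(q)q^{-1}=h\bigl(h'(q)q^{-1}\bigr)\cdot h(q)q^{-1},\qquad h(qq')(qq')^{-1}=h(q)q^{-1}\cdot\sigma(q)\bigl(h(q')q'^{-1}\bigr).$$
The character $\chi_{a_i'}$ is rational, by Lemma 2.3(c) and the formula $h(a_i')a_i'^{-1}=h(s_i)y_i(h)s_i^{-1}$.

The homomorphism $\mathbb Z^m\to X(B)$ given by $\mathbf n\mapsto\prod_i\chi_{a_i'}^{n_i}$ has a kernel of rank $l\ge m-r$. Choose a basis $\mathbf n_1,\dots,\mathbf n_l$ for this kernel, and let $q_1,\dots,q_l\in\Gamma$ be the corresponding monomials in the $a_i'$. Thus $\chi_{q_j}=1$ and $q_j\in\widetilde S\,a^{\mathbf n_j}$. For $\mathbf e\in\mathbb Z^l$, it follows that
$$q^{\mathbf e}:=q_1^{e_1}\cdots q_l^{e_l}\in\widetilde S\,a^{\mathbf n(\mathbf e)},\qquad\text{where }\ \mathbf n(\mathbf e)=\sum_je_j\mathbf n_j. \tag{2-2}$$

*Step 2: Constructing a field.* Let $W_0$ be the set of vectors in $M$ fixed by $U_1$. This is a $D$-subspace. It is nonzero, since the unipotent group $U_1$ acts rationally on the finite dimensional $K$-space $Ev$ for any $v\in M$. It is $\Gamma$-stable, since $\Gamma$ normalizes $U_1$. For $q,q'\in\Gamma$, the commutator
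$$qq'q^{-1}q'^{-1}=\sigma(q)(q')\,q'^{-1}$$
acts on $W_0$ as the scalar $\chi_{q'}(\sigma(q))$. In particular, the $q_j$ commute on $W_0$.

Let $W\subseteq W_0$ be a minimal nonzero $D$-subspace stable under the $q_j$, and put $b_j=q_j|_W$. The kernel of any element of $K[b_1^{\pm1},\dots,b_l^{\pm1}]$ is stable under the $b_j$. Every nonzero element of this algebra is therefore invertible in $\mathcal Y=\operatorname{End}(W_D)$. We obtain a subfield $L=K(b_1,\dots,b_l)$ of $\mathcal Y$.

We claim that $\operatorname{tr.deg}L\le d$. There is an integer $\kappa>0$ such that the entries of $\mathbf n(\mathbf e)$ have absolute value at most $\kappa n$ whenever all $|e_j|\le n$. With $p$ as in the proof of Lemma 2.3, (2-2) gives, for such $\mathbf e$,
$$q^{\mathbf e}\,(a_1\cdots a_m)^{\kappa n}\in E\,V_{2\kappa mpn}.$$
Hence these $q^{\mathbf e}$, and so also the corresponding $b^{\mathbf e}$, span a space of dimension at most $(\dim E)(\dim V_{2\kappa mpn})$. If $t$ of the $b_j$ are algebraically independent, this dimension is at least $n^t$. Thus $t\le d$, as claimed.

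*Step 3: Finding a scalar monomial.* Let $R$ be as in Lemma 2.2, and set
$$R_0=\{x\in R\mid xW=0\},\qquad\mathcal X=\{x|_W\mid x\in R\}\cong R/R_0.$$
Since $q_jW=W$, the automorphisms $\sigma(q_j)$ preserve $R$ and $R_0$, and they act on $\mathcal X$ by $x\mapsto b_jxb_j^{-1}$. By Lemma 2.2, we are in the setting of §1.1.

The closure $C_1\subseteq B$ of the group generated by the $\sigma(q_j)$ also preserves $R$ and $R_0$, so it acts rationally on $\mathcal X$. Let $C$ be its quotient by the kernel of this action. The $b_j$ commute, so $C$ is commutative, say $C=T\times U$. Here $U$ is the image of the group of unipotent elements of $C_1$, whence $\dim U\le\dim B-r$. Therefore
$$l\ge m-r>d+\dim G-r\ge\operatorname{tr.deg}L+\dim U.$$
By Proposition 1.3, there is a nonzero $\mathbf e$ such that $q=q^{\mathbf e}$ acts on $W$ as a scalar $\mu\in K$.

*Step 4: Returning to $Q$.* Since $M=AW$ is finite dimensional over $D$, we have $M=V_nW$ for some $n$. For $x\in V_n$ and $w\in W$,
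$$q(xw)=\mu\,\sigma(q)(x)\,w.$$
Any polynomial that kills the operator $\mu\sigma(q)$ on $V_n$ therefore kills $q$. So $q$ is algebraic over $K$. As $qE=Eq$, the space $\sum_{j\ge0}Eq^j$ is a finite dimensional algebra. By (2-2), it contains $a^{\mathbf n(\mathbf e)}$, and $\mathbf n(\mathbf e)\ne0$. This completes the proof. ∎

We now return to the arbitrary field $k$ and allow an arbitrary center. A $k$-algebra $A$ is *stably noetherian* if $A\otimes_kK$ is noetherian for every field extension $K\supseteq k$.

**2.5. Corollary.** *Let $A$ be a prime, stably noetherian $k$-algebra of finite GK-dimension, generated by a finite dimensional subspace $V$. Set $Q=\operatorname{Fract}A$, and let $F\supseteq k$ be a subfield of $Z(Q)$ over which $Z(Q)$ is algebraic. Let $\mathcal E$ be a multiplicatively closed set of $V$-normal elements, with $1\in\mathcal E$. Then there exists $c\in\mathcal E$ such that every element of $\mathcal E$ is invertible in the subring $AF[c^{-1}]$ of $Q$.*

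*Proof.* Let $K$ be an algebraic closure of $Z(Q)$. The algebra $Q'=Q\otimes_{Z(Q)}K$ is simple with center $K$. The image $A'$ of $A\otimes_kK$ in $Q'$ is noetherian, and $Q'$ is its localization at the regular elements of $A$. So $Q'$ is noetherian. It is also a directed union of simple artinian rings, hence von Neumann regular. Thus $Q'$ is simple artinian, $A'$ is prime, and $Q'=\operatorname{Fract}A'$. Moreover, $\operatorname{GKdim}_KA'\le\operatorname{GKdim}_kA$.

Suppose the conclusion fails. Then we can choose $a_1,a_2,\ldots\in\mathcal E$ such that each $a_j$ is a nonunit in
$$A_j=AF[(a_1\cdots a_{j-1})^{-1}].$$
By normality, $a_1,\dots,a_{j-1}$ are units in $A_j$. Theorem 0.5, applied to $A'$, yields a monomial $q=a_1^{n_1}\cdots a_j^{n_j}$, with $n_j\ne0$, which is algebraic over $K$. Then $q$ is algebraic over $Z(Q)$, and so over $F$. Hence $F[q]=F[q^{-1}]$.

One of $q$, $q^{-1}$ lies in $A_j$, according to the sign of $n_j$, and therefore both do. But then $a_j^{n_j}$ is a unit of $A_j$, and so is $a_j$. This is a contradiction. ∎

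The proof shows that $c$ can be taken to be a product of at most $\operatorname{GKdim}A+(\dim V)^2$ of the elements $a_j$.

## 3. Simple localizations of prime factor rings

To pass from graded primes to arbitrary primes, we use a standard minimal length argument, of the kind employed in [16]. We include it in the form required.

**3.1. Lemma.** *Let $R$ be a $\mathbb Z^r$-graded ring whose only graded ideals are $0$ and $R$. If $I$ and $I'$ are ideals of $R$ with $I'\not\subseteq I$, then some $y\in I'\setminus I$ is central modulo $I$.*

*Proof.* Choose $x\in I'\setminus I$ with as few nonzero homogeneous components as possible, and let $x_g$ be one of them. Then $1=\sum r_ix_gs_i$ for some homogeneous $r_i,s_i$ with $\deg r_i+\deg s_i=-g$. The element $y=\sum r_ixs_i\in I'$ has its support in the translate of that of $x$ by $-g$, and $y_0=1$.

Now $x-x_gy$ lies in $I'$ and has fewer components than $x$. So it lies in $I$, whence $y\notin I$. For homogeneous $z\in R$, the element $zy-yz$ also lies in $I'$ and has fewer components than $x$, so it lies in $I$. ∎

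In the next theorem, $r=0$ is allowed and gives the ungraded case.

**3.2. Theorem.** *Let $A$ be a stably noetherian $\mathbb Z^r$-graded $k$-algebra of finite GK-dimension. Assume that for each graded prime $J$, the algebra $A/J$ has a finite dimensional generating subspace $V_J$ such that every nonzero graded prime of $A/J$ contains a homogeneous $V_J$-normal element.*

*Let $P$ be any prime ideal of $A$. Set $\overline A=A/P$ and $Z=Z(\operatorname{Fract}\overline A)$.*

(a) *There is a nonzero normal element $c\in\overline A$ such that $\overline AZ[c^{-1}]$ is simple.*

(b) *If $P$ is rational, there is a nonzero normal element $c\in\overline A$ such that $\overline A[c^{-1}]$ is simple, and $P$ is locally closed.*

*In particular, if $A$ satisfies the Nullstellensatz, then it satisfies the Dixmier-Moeglin equivalence.*

*Proof.* Take $F=Z$ in case (a) and $F=k$ in case (b). The largest graded ideal $J$ contained in $P$ is prime. After passing to $A/J$, we may assume that $J=0$. Put $V=V_J$, and let $\mathcal E$ be the set of homogeneous $V$-normal elements of $A$. This is an Ore set of regular elements, and $R=A[\mathcal E^{-1}]$ is graded.

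A nonzero graded ideal of $A$ contains a product of nonzero graded primes, and so it meets $\mathcal E$. Therefore $0$ and $R$ are the only graded ideals of $R$.

Since $P$ contains no nonzero homogeneous element, the image of $\mathcal E$ in $\overline A$ consists of $\overline V$-normal elements. Corollary 2.5 provides an element $c$ of this image such that the whole image is invertible in $A^\circ=\overline AF[c^{-1}]$. The quotient map $A\to\overline A$ thus extends to a homomorphism $\pi:R\to A^\circ$.

Let $P'\supsetneq P$ be a prime of $A$, with image $\overline{P'}$ in $\overline A$. Since $A$ is noetherian, $P'R$ is an ideal of $R$, and it is not contained in $\ker\pi$. By Lemma 3.1, there exists $y\in P'R$ such that $\pi(y)$ is nonzero and commutes with $\overline A$. Then $\pi(y)$ is a nonzero element of $Z$, so it is algebraic over $F$. It is therefore a unit of $A^\circ$, and we conclude that
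$$\overline{P'}A^\circ=A^\circ. \tag{3-1}$$

Any nonzero ideal of $A^\circ$ meets $\overline A$ in a nonzero ideal, and so it contains a product of nonzero primes of $\overline A$. Repeated use of (3-1) shows that it equals $A^\circ$. Thus $A^\circ$ is simple.

In case (b), (3-1) says that $\overline{P'}$ contains a power of $c$. Since $c$ is normal, $c\in\overline{P'}$. This holds for all primes $P'\supsetneq P$, so $P$ is locally closed. The final statement follows from (0-1). ∎

## 4. Algebras satisfying the Dixmier-Moeglin equivalence

For connected graded algebras, we show that the hypotheses of Theorem 3.2 all follow from normal separation. As usual, $A_+$ denotes the sum of the components of positive degree.

**4.1. Lemma.** *Let $A$ be a noetherian connected graded algebra, generated in degree $1$. If $\operatorname{spec}A$ has normal separation, then $A$ has graded normal separation.*

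*Proof.* After passing to a graded prime factor, we may assume that $A$ is prime. Let $a$ be a nonzero normal element in a proper graded ideal $J'$, and let $a_e\in J'$ be its nonzero component of lowest degree. There is an automorphism $\alpha$ of $A$ such that $ax=\alpha(x)a$ for all $x\in A$.

For $x\in A_1$, comparing components of degree $e$ in this equation gives $\alpha(x)\in A_+$. Comparing components of degree $e+1$ then gives $a_ex=\alpha(x)_1a_e$. Thus $a_eA_1\subseteq A_1a_e$. The reverse inclusion follows by symmetry, so $a_e$ is normal. ∎

The next lemma is known (see [1] and [20]). We give the short proof.

**4.2. Lemma.** *A noetherian connected graded algebra $A$ with graded normal separation is stably noetherian, and $\dim A_n$ is bounded by a polynomial in $n$.*

*Proof.* By noetherian induction, we may assume that both conclusions hold for all proper graded factor rings of $A$, and that $A\neq k$.

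If $A$ is not prime, there are nonzero graded ideals $I$, $I'$ with $II'=0$. Then $I$ is a finitely generated right $A/I'$-module, and $I'$ is a finitely generated left $A/I$-module. Both conclusions follow.

If $A$ is prime, then $A_+$ contains a regular homogeneous normal element $a$, say of degree $e$, and
$$\dim A_n=\dim A_{n-e}+\dim(A/aA)_n.$$
This gives the polynomial bound. A connected graded algebra is noetherian if its factor by a homogeneous normal element of positive degree is noetherian [2, Lemma 8.2]. Hence $A\otimes_kK$ is noetherian for every field $K\supseteq k$. ∎

**4.3. Proof of Theorem 0.3.** By Lemma 4.1, we may assume graded normal separation. By Lemma 4.2, $A$ is stably noetherian and has finite GK-dimension.

Choose $n$ such that $V=A_0+\cdots+A_n$ generates $A$. A nonzero homogeneous normal element of a graded prime factor $A/J$ induces a graded automorphism of $A/J$. It therefore normalizes the image of $V$, and Theorem 3.2 applies.

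An $\mathbb N$-filtered algebra whose associated graded algebra is locally finite and noetherian is Jacobson and satisfies the Nullstellensatz [1, Theorem 0.4]. This applies to $A$, and both conclusions follow. ∎

The equivalence passes to factor rings and to Ore localizations. In particular, it holds in any filtered algebra whose Rees ring satisfies the hypotheses of Theorem 0.3.

Without any separation hypothesis, we still obtain a quantum counterpart, for normal elements, of the finiteness theorem of [5].

**4.4. Corollary.** *Let $A$ be a stably noetherian affine algebra of finite GK-dimension. Assume that $A$ has an exhaustive $\mathbb N$-filtration by finite dimensional subspaces such that $\operatorname{gr}A$ is a domain, and that the zero ideal of $A$ is rational. Then only finitely many height one primes of $A$ contain a nonzero normal element. If every nonzero prime contains a nonzero normal element, then the zero ideal is locally closed.*

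*Proof.* Let $V$ be a term of the filtration that generates $A$. Degrees are additive on products, so $ax=x'a$ with $a\ne0$ forces $\deg x=\deg x'$. Thus every nonzero normal element is $V$-normal.

By Corollary 2.5, there is a nonzero normal element $c$ such that each nonzero normal element divides a power of $c$. Every prime containing a nonzero normal element therefore contains $c$. Those of height one are minimal over $cA$, and so are finite in number. The last statement is now clear. ∎

The following three examples recover known results. Each was originally proved by a different method.

**4.5. Enveloping algebras.** Let $\mathfrak g$ be a finite dimensional completely solvable Lie algebra in characteristic zero. Every nonzero ideal of a prime factor of $U(\mathfrak g)$ contains an eigenvector for the adjoint action, and such an element normalizes the image of $k+\mathfrak g$. Theorem 3.2 with $r=0$ gives Dixmier's theorem that $U(\mathfrak g)$ satisfies the equivalence [12].

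**4.6. Quantum algebras.** Let a torus $H$ act rationally on an affine, stably noetherian algebra of finite GK-dimension. Suppose that its $H$-primes are separated by $H$-eigenvectors $a$ satisfying $ax=h(x)a$ for some $h\in H$. This is the case for the quantum Schubert cell algebras treated in [19]. Such elements normalize any $H$-stable generating subspace, so Theorem 3.2 applies to the grading by $X(H)$. The finiteness of the set of $H$-primes, which is the central hypothesis of [16], is not used.

**4.7. Vector fields.** Let $\delta$ be a nonzero derivation of $\mathbb C[x_1,\dots,x_n]$ with coefficients of degree at most $e$, where $e\ge2$. Set $A=\mathbb C[x_1,\dots,x_n][t;\delta]$. The center of $\operatorname{Fract}A$ is the field of rational first integrals of $\delta$. Let $V$ be spanned by $t$ and the polynomials of degree less than $e$.

If a nonzero polynomial $f$ satisfies $\delta(f)=gf$, then $\deg g<e$ and $tf=f(t+g)$. So $f$ is $V$-normal. Theorem 0.5 shows that if $\delta$ has no nonconstant rational first integral, then only finitely many irreducible $f$ occur, up to scalars. This is the theorem of Darboux and Jouanolou.

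**4.8. The limits of the method.** Normal separation cannot be weakened to the condition that every graded prime factor other than $k$ has a nonzero normal element of positive degree. The noncommutative counterexample of [5] is an Ore extension $R[t;\delta]$ of a commutative affine algebra. Giving $t$ a sufficiently large degree yields a filtration whose associated graded algebra is commutative and affine. The Rees ring is then a noetherian connected graded algebra satisfying the weaker condition. It has $R[t;\delta]$ as a factor ring, so the equivalence fails in it.

Two questions remain open here. First, our arguments say nothing about primes that contain no nonzero normal element. We do not know whether a rational prime in an arbitrary noetherian connected graded algebra of finite GK-dimension can lie below infinitely many primes of GK-codimension one. Second, in the ungraded case we require the normal elements to normalize a common finite dimensional generating subspace. It is natural to ask whether normal separation alone suffices for every algebra with a locally finite filtration whose associated graded algebra is noetherian.
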